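\documentclass[preprint,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathbb{E}}
\def\BZ{\mathbb{B}}
\def\GG{{\cal G}}
\def\LL{{\cal L}}
\def\Re{{\rm Re}\,}
\def\bG{\boldsymbol{\Gamma}}
\def\bt{{\bf t}}
\def\bJ{{\bf J}}

\begin{document}

\title{Universality to all orders and its non-perturbative breakdown in disordered Dirac fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-dimensional Dirac cone in a random vector potential is predicted to have conductivity $e^2/\pi h$ at any disorder strength $g$. We study whether this survives an ultraviolet cut-off. For short range Gaussian disorder and a finite momentum cut-off, we prove that the correction vanishes in the dc limit at every order in $g$. We also prove that the full correction, averaged over the model parameters, does not vanish. For analytic cut-offs and weak disorder, its average over an arbitrarily small window of two parameters lies between $e^{-C/g^2}$ and $e^{-c/g^2}$.
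\end{abstract}

\maketitle

\section{Introduction}

Massless Dirac fermions in two dimensions describe the low energy excitations of graphene, of $d$-wave superconductors, and of the surfaces of topological insulators and superconductors. Disorder in the form of a vector potential preserves chiral symmetry. The conductivity of one cone at the Dirac point is then predicted to have the {\it universal} value $e^2/\pi h$. This was found in \cite{LFSG}. It was rederived order by order in \cite{OGM}, where it is traced to the Schwinger anomaly, and for the Landauer conductance in \cite{SOGM}. These arguments assume a linear dispersion and a local coupling to the disorder at all momenta, which no material has.

The role of an ultraviolet cut-off $\Lambda$ was examined by Mastropietro \cite{M}. Using a multiscale expansion, he bounded by $O(g^2/\Lambda)$ the deviation of the averaged product of two Green functions from its clean value. He concluded that the conductivity is universal only for $\Lambda\to\infty$. That analysis gives no lower bound: corrections at finite $\Lambda$ are expected there because the coupling is marginal. Later work takes the opposite view. The cut-off is regarded as irrelevant, and the value $e^2/\pi h$ as topologically quantized \cite{XCF}; see \cite{KF} for a review with numerical results. To our knowledge neither view has been proved. The difficulty is the {\it dc limit}, in which the level broadening $\eta$ tends to zero in an infinite critical system.

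We show that universality holds to all orders at finite cut-off, and fails beyond all orders. The results, stated precisely in \S II, are these.
\begin{enumerate}
\item In the model of \cite{M}, for every $g\neq0$ and $\eta>0$, the correction to the conductivity is strictly positive. It is $O(\Lambda^{-2})$ as the cut-off is removed.
\item At finite $\Lambda$ the coefficient of $g^{2n}$ in the correction is $O((\eta/\Lambda)^2\log^{2n}(\Lambda/\eta))$. Hence there is {\it no} perturbative correction in the dc limit.
\item The dc conductivity of the same model is nevertheless {\it not} universal. The correction stays bounded away from zero after averaging over a finite range of $g$ and over an arbitrarily small uniform vector potential.
\item For analytic cut-offs the breakdown occurs at every sufficiently small $g>0$. The dc correction, averaged over a small window of parameters, lies between $e^{-C/g^2}$ and $e^{-c/g^2}$.
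\end{enumerate}

The picture behind the last result is that, with a cut-off, the disorder at one point is a scatterer of finite rank. It can therefore be resonant, and the Gaussian tail reaches the resonance with exponentially small probability. Rare resonances were proposed in \cite{NHS} as the source of non-perturbative effects in three-dimensional Dirac systems, and resonant scatterers are known to raise the conductance of graphene \cite{TOG}.

The proofs do not locate the resonances. They combine exact Ward identities with convexity properties of a log-determinant, and they borrow several ideas. The identity behind the first result is of the same type as the inequality between quantum metric and Berry curvature \cite{Roy,LVP}. Imaginary vector potentials \cite{HN} have been used to generate transport coefficients in chiral classes \cite{ABK}. For periodic operators the log-determinant is a Ronkin function, whose Monge-Amp\`ere measure was studied in \cite{PR}. The large order estimate follows the idea of \cite{CR}, and averaging over a single site goes back to \cite{W}.

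In \S II we introduce the model, state the results and set up the determinant representation. In \S III we derive the Ward identities and prove the first two results. The dc limit is treated in \S IV for the model of \cite{M}, and in \S V for analytic cut-offs. \S VI contains the conclusions.

\section{Chiral fermions with cut-off and determinant representation}

\subsection{The Hamiltonian and the conductivity}

We write $k=k_1+ik_2$ for the momentum and $z=x_1+ix_2$ for the position. Functions of $k$ act as Fourier multipliers. The Hamiltonian on $L^2(\mathbb R^2;\mathbb C^2)$ is
\be
H=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix},\qquad D=k+V,\qquad V=\rho\,t\,\rho,\qquad t=\alpha+ga .
\ee
Here $\rho(k)$ is the cut-off and $\alpha\in\mathbb C$ is a uniform vector potential, which would be a pure gauge without the cut-off. The disorder is $a=A_1+iA_2$, with $A_1,A_2$ independent copies of a centered stationary Gaussian field. Thus $\E[a(x)a(y)]=0$, and the law of $a$ is invariant under $a\to e^{i\vartheta}a$. We assume that $v(x-y)=\E[a(x)\overline{a(y)}]$ is bounded and decays exponentially, and that $\hat v>0$. Two classes of cut-offs are considered.

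\smallskip\noindent
{\bf (C)} {\it Compact cut-offs.} The field lives on $\mathbb R^2$ and $\rho(k)=\rho_1(k/\Lambda)$. The function $\rho_1$ is smooth with values in $[0,1]$, equals $1$ for $|k|\le1$ and vanishes for $|k|\ge2$. For $\alpha=0$ this is the model of \cite{M} at zero lattice step, with $\hat\chi=\rho^2$ and $2^N=\Lambda$. Indeed the expansion of $\rho(iH-E)^{-1}\rho$ has the propagator $\hat\chi\,(iH_0-E)^{-1}$ used there.

\smallskip\noindent
{\bf (A)} {\it Analytic cut-offs.} The field lives on a square lattice of arbitrary step, taken as the unit of length, so that $t=\sum_{x\in\mathbb Z^2}t_x\delta_x$. The cut-off is
\be
\rho_b(k)=\int d^2x\,\check\rho(x)\,e^{-i[k\bar z+(\bar k+b)z]/2},\label{rhob}
\ee
where $\int\check\rho=1$ and $e^{\lambda_0\sqrt{1+x^2}}\check\rho$ is a Schwartz function for some $\lambda_0>0$. A Gaussian is an example. The small parameter $b\in\mathbb C$ multiplies the kernel of $V$ by $e^{-ib(z-z')/2}$. As $k$ commutes with $z$, it acts as an imaginary vector potential in the block $D$. The operator $H$ remains self-adjoint.

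\smallskip
For a covariant operator $X$, let $\tau(X)$ be the averaged trace per unit area, and let $\|X\|_p=(\tau|X|^p)^{1/p}$. The resolvent at broadening $\eta>0$ (the parameter $E$ of \cite{M}) is
\be
\GG=(H-i\eta)^{-1}=\begin{pmatrix}i\eta R&G\\ G^*&i\eta R'\end{pmatrix},
\ee
with $R=(D^*D+\eta^2)^{-1}$, $R'=(DD^*+\eta^2)^{-1}$ and $G=D^*R'$. The Kubo-Greenwood conductivity at the Dirac point, in units of $e^2/h$, is the matrix
\be
\Sigma_{jl}=2\eta^2\,\Re\tau\big([x_j,\GG]^*[x_l,\GG]\big),\qquad\sigma=\tfrac12\,{\rm tr}\,\Sigma .\label{kubo}
\ee
This is the correlation of the conserved current $i[H,x]$. The volume is infinite from the start, and $\eta\to0$ is taken last.

\subsection{Statement of the results}

\begin{theorem}
In class {\rm(C)} let $g\ne0$ and $\bar t^{\,2}=|\alpha|^2+g^2v(0)$. For every $\eta>0$,
\be
0<\sigma-\frac1\pi\le C\,\frac{\bar t^{\,2}}{\Lambda^2}\Big(1+\frac{\bar t}{\eta}\Big)^2,
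\ee
where $C$ depends only on $\rho_1$.
\end{theorem}

\begin{theorem}
In class {\rm(C)} let $|\alpha|,\eta\le\Lambda/2$. The Taylor series in $g$ of $\sigma-1/\pi$ is $\sum_{n\ge0}\sigma_ng^{2n}$, with
\be
|\sigma_n|\le C^{n+1}\,n!\,\Big(\frac\eta\Lambda\Big)^2\log^{2n}\frac\Lambda\eta ,
\ee
where $C$ depends only on $\rho_1$ and $\sup\hat v$.
\end{theorem}

\begin{theorem}
In class {\rm(C)}, for every $0<\delta\le\Lambda/2$ there is $g_1<\infty$ such that
\be
\liminf_{\eta\to0}\int_0^{g_1}dg\int_{|\alpha|\le\delta}d^2\alpha\,\Big(\sigma-\frac1\pi\Big)>0 .
\ee
\end{theorem}

In class (A) a non-zero $\alpha$ can make even the clean cone anisotropic. This changes $\sigma$ for a trivial reason, but leaves $\det\Sigma=1/\pi^2$ in the dc limit. We therefore measure the correction by $\pi^2\det\Sigma-1$, which will be seen to be non-negative.

\begin{theorem}
In class {\rm(A)} there are $c,\delta_1>0$ with the following property. For each $0<\delta\le\delta_1$ there are $C,g_0>0$ such that, if $0<g\le g_0$ and $e^{-c/g^2}\le\delta'\le\delta$, then for all sufficiently small $\eta$
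\be
e^{-C/g^2}\le\big\langle\pi^2\det\Sigma-1\big\rangle\le e^{-c/g^2}.
\ee
Here $\langle\cdot\rangle$ is the uniform average over $|b|\le\delta$, $|\alpha|\le\delta'$.
\end{theorem}

In the proofs, constants denoted by $C$ or $c$ may change from line to line. They never depend on $\eta$.

\subsection{Determinant formalism}

Both classes have a lattice form. In class (C) the operator $V$ involves only the Fourier modes $|q|\le4\Lambda$ of $t$. Choose units with $4\Lambda<\pi$. Let $t_x$ be the value at $x\in\mathbb Z^2$ of the part of $t$ with Fourier support in $\BZ=[-\pi,\pi]^2$. Replacing $t$ by $\sum_xt_x\delta_x$ does not change $V$. In both classes, therefore,
\be
V=J\,t\,J',\qquad Je_x=\rho\,\delta_x,\qquad(J'\psi)_x=(\rho\psi)(x).
\ee
The operators $J,J'$ are bounded, $t$ is diagonal on $\ell^2(\mathbb Z^2)$, and the spectral density of $a_x$ satisfies $0<v_-\le\hat v\le v_+$.

Almost surely $t_x$ grows at most logarithmically. The commutator of $H$ with a smooth spatial cut-off of large radius then tends to zero in norm, so $H$ is essentially self-adjoint on Schwartz functions. Moreover $\|V\|_p<\infty$ for $1\le p<\infty$, and $\|\GG\|_\infty\le1/\eta$. Let $\GG_0$ be the resolvent at $V=0$. By the resolvent identity and H\"older's inequality, $\GG-\GG_0$ lies in all these $L^p$ spaces and is smooth in the parameters, including a shift of $k$. Also $\GG_0\in L^4$. This justifies the differentiations and cyclic permutations made below at fixed $\eta$.

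On $\ell^2(\mathbb Z^2)$ the trace is finite, with $\tau(1)=1$. We use the logarithm $\LL(X)=\tau\log|X|$ of the Fuglede-Kadison determinant, also for $2\times2$ block operators. For operators lying in some $L^p$, $p>0$, the following facts are known \cite{FuK,FK,HS}.
\begin{enumerate}
\item[(D1)] $\LL(XY)=\LL(X)+\LL(Y)$. Along smooth families of bounded operators with bounded inverse, $d\LL(X)=\Re\tau(X^{-1}dX)$.
\item[(D2)] $\LL(1+X)\le\tau\log(1+|X|)$, and the right side is subadditive in $X$. H\"older's inequality holds for all positive exponents.
\item[(D3)] $\LL$ is upper semicontinuous on $L^1$. Indeed it is the infimum over $\epsilon>0$ of the continuous functions $\tau\log(|X|+\epsilon)$.
\end{enumerate}
Define
\be
\bJ=\begin{pmatrix}J'^*&0\\0&J\end{pmatrix},\quad
\bt=\begin{pmatrix}0&t^*\\ t&0\end{pmatrix},\quad
\bG=\bJ^*\GG_0\bJ,\quad f=4\pi\,\LL(1+\bG\bt).\label{f}
\ee
Then $H=H_0+{\bf V}$ with ${\bf V}=\bJ\bt\bJ^*$. Let $\GG_s$ be the resolvent of $H_0+s{\bf V}$. The inverse of $1+s\bG\bt$ is $1-s\bJ^*\GG_s\bJ\bt$, so for bounded $t$ property (D1) gives
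\[
f=4\pi\int_0^1ds\,\tau(\GG_s{\bf V}).
\]
This extends to unbounded $t$ by truncation, on applying (D3) to $1+\bG\bt$ and to its inverse. The variation of the integrand is $\partial_s[s\,\tau(\GG_s\,\delta{\bf V})]$. Hence
\be
\delta f=8\pi\,\Re\tau(G\,\delta V).\label{df}
\ee
If only $t$ varies, this reads $\delta f=8\pi\,\Re\E[(J'GJ)_{00}\,\delta t_0]$.

We next isolate one site. For $g>0$ we can write $t_x=\alpha+ga'_x+\xi_x$, where $a'$ is Gaussian and the $\xi_x$ are independent of $a'$ and of each other, with density
\[
p(\xi)=\frac{e^{-|\xi|^2/\gamma^2}}{\pi\gamma^2},\qquad\gamma=g\sqrt{v_-}.
\]
When $t_0$ is set to zero, the $2\times2$ matrix $(\bJ^*\GG\bJ)_{00}$ has the form
${\bf m}=\left(\begin{smallmatrix}im_1&m\\ \bar m&im_2\end{smallmatrix}\right)$ with $m_1,m_2>0$. For general $t_0$ it equals $(1+{\bf m}\bt_0)^{-1}{\bf m}$. Its upper right entry is
\[
(J'GJ)_{00}=\frac{\overline{t_0-t_*}}{|t_0-t_*|^2+\beta^2},\qquad
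t_*=\frac{-\bar m}{|m|^2+m_1m_2},\qquad\beta=\frac{\sqrt{m_1m_2}}{|m|^2+m_1m_2}.
\]
This is the Cauchy transform of the probability density $\pi^{-1}\beta^2(|\lambda-t_*|^2+\beta^2)^{-2}$. After a translation,
\be
(J'GJ)_{00}=\int\frac{\Pi(d\lambda)}{\xi_0-\lambda},\label{rank}
\ee
where $\Pi$ is a random probability measure which {\it does not depend on} $\xi_0$. It describes the resonant values of $\xi_0$. Since
\be
\int d^2\xi\,\frac{p(\xi)}{\xi-\lambda}=-\frac{1-e^{-|\lambda|^2/\gamma^2}}{\lambda}\label{cauchy}
\ee
has modulus at most $1/\gamma$, we get in particular
\be
|\partial_\alpha f|\le C/g.\label{lip}
\ee

\section{The theory at finite broadening}

\subsection{Ward identities and the anomaly}

Let $\partial_jX=-i[x_j,X]$ be the derivative with respect to $k_j$. Put $\partial_+=\partial/\partial k$ and $\partial_-=\partial/\partial\bar k$. The two chiral components of the current are
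\[
W_+=\partial_+D=1+\partial_+V,\qquad W_-=\partial_-D=\partial_-V .
\]
Without the cut-off, $W_-$ would vanish. We introduce the non-negative Hermitian form
\be
Q(U,U')=4\pi\eta^2\,\tau(RU^*R'U'),\qquad Q(U)\equiv Q(U,U)=4\pi\eta^2\|R'^{1/2}UR^{1/2}\|_2^2 .
\ee
Writing (\ref{kubo}) in blocks gives
\be
\pi\Sigma_{jl}=\Re Q(\partial_jD,\partial_lD),\qquad\pi\sigma=Q(W_+)+Q(W_-).\label{sq}
\ee
The resolvent identity gives
\be
\delta G=-G\,\delta D\,G+\eta^2R\,\delta D^*R'.\label{dG}
\ee
A shift of $k$ is a unitary conjugation which preserves $\tau$. Thus $\tau(\partial_\pm(GU))=0$ when $U$ is any derivative of $V$. Since $\partial_\pm D^*=W_\mp^*$, we obtain the Ward identities
\be
4\pi\big[\tau(G\,\partial_\pm U)-\tau(GW_\pm GU)\big]=-Q(W_\mp,U).\label{ward}
\ee
Take the lower sign with $U=W_+-1$ and the upper sign with $U=W_-$, and subtract. The result is
\[
Q(W_+)-Q(W_-)=Q(W_+,1)-4\pi\tau(GW_-G)=4\pi\tau(\partial_-G).
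\]
With $G_0=\bar k/(|k|^2+\eta^2)$ we have $G-G_0\in L^1$, so $\tau(\partial_-(G-G_0))=0$. Therefore
\be
Q(W_+)-Q(W_-)=\frac1\pi\int d^2k\,\frac{\eta^2}{(|k|^2+\eta^2)^2}=1 .\label{anomaly}
\ee
The anomaly is thus not renormalized, for any cut-off and any disorder strength, and
\be
\pi\sigma=1+2\,Q(W_-).\label{exact}
\ee

We record one more consequence. Let $V$ depend holomorphically on a parameter $s$. Put $U=\partial_sV$ and $\nu=4\pi\tau(GW_-)$. Then (\ref{df}), (\ref{dG}) and (\ref{ward}) give
\be
\partial_{\bar s}\partial_sf=Q(U),\qquad\partial_{\bar s}\nu=Q(U,W_-),\qquad\partial_s\nu=-Q(W_+,U).\label{hol}
\ee
In particular $g$ can be taken complex. Both $f$ and $\nu$ then depend only on $|g|$. Being subharmonic, $f$ is convex and non-decreasing in $\log|g|$.

\smallskip\noindent
{\it Proof of Theorem 1.} We have $W_-=\rho't\rho+\rho t\rho'$ with $\rho'=\partial_-\rho$. Hence
\[
\|W_-\|_2^2\ge g^2\int\frac{d^2k\,d^2k'}{(2\pi)^4}\,\hat v(k-k')\,|\rho'(k)\rho(k')+\rho(k)\rho'(k')|^2>0 .
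\]
As $R$ and $R'$ are injective, $Q(W_-)>0$.

For the upper bound let $\phi=\rho'/k$. It is $O(\Lambda^{-2})$ and supported in $\Lambda\le|k|\le2\Lambda$, and $\rho'=\phi D-\phi V$. The operators $\eta R^{1/2}$, $\eta R'^{1/2}$ and $DR^{1/2}$ are contractions, so
\[
\eta\|R'^{1/2}\rho t\rho'R^{1/2}\|_2\le\|t\phi\|_2+\eta^{-1}\|\phi\|_\infty\|\rho t\|_4\|t\rho\|_4
\le\frac C\Lambda\Big(\bar t+\frac{\bar t^{\,2}}\eta\Big).
\]
Here we used $\|\rho t\|_4^4\le\E|t(0)|^4\int d^2k\,\rho^4$. The term $\rho't\rho$ is bounded in the same way, and (\ref{exact}) completes the proof.

\subsection{Vanishing of the corrections to all orders}

To prove Theorem 2 we expand $Q(W_-)=-4\pi\tau(\GG_{11}W_-^*\GG_{22}W_-)$ in $g$. The unperturbed block is $d(k)=k+\alpha\rho^2$, and $|d(k)|\ge|k+\alpha|/3$. Odd orders vanish. At order zero the integrand is supported in $\Lambda\le|k|\le2\Lambda$, and the integral is $O(\eta^2/\Lambda^2)$.

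At order $g^{2n}$, $n\ge1$, there are at most $C^n$ terms. Each is a closed fermionic loop through $n$ points carrying $a$ and $n$ points carrying $\bar a$. All momenta satisfy $|k|\le2\Lambda$. We give a line the scale $h\in\{0,1,\dots\}$ if $2^h\eta\le|k+\alpha|+\eta<2^{h+1}\eta$.

A line between points of the same type is bounded by $C(2^h\eta)^{-1}$. A line between points of opposite type will be called a {\it mass line}. It carries $i\eta/(|d|^2+\eta^2)$, so its bound has an extra factor $2^{-h}$.

Each of the two current vertices gives a further factor $C/\Lambda$. For the random part of $W_-$ this comes from $\rho'$. The deterministic part $\alpha\partial_-\rho^2$ is bounded, and it adds one propagator to a line whose momentum is then of order $\Lambda$. If the ends of that line have opposite types, one of its propagators is still of mass type.

There are $n!$ Wick pairings. Bound $\hat v$ by its supremum and merge each pair of points into a vertex. This gives a connected graph with $n$ vertices and $2n$ lines, with momentum conserved at the vertices. Fix the scales, and build a spanning tree by adding lines in order of decreasing scale whenever they close no cycle. Integrate over the momenta of the $n+1$ remaining lines, called loop lines. Each of them ranges over an area $C(2^h\eta)^2$. The graph is then bounded by
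\be
C^n\Big(\frac\eta\Lambda\Big)^2\prod_{\rm loop}2^{h}\prod_{\rm tree}2^{-h}\prod_{\rm mass}2^{-h}
=C^n\Big(\frac\eta\Lambda\Big)^2\prod_{h\ge1}\prod_{\cal C}2^{\,l_{\cal C}-e_{\cal C}-m_{\cal C}} .\label{power}
\ee
Here $\cal C$ runs over the connected components of the subgraph formed by the lines of scale at least $h$. The numbers $l_{\cal C},e_{\cal C},m_{\cal C}$ count its loop, tree and mass lines.

Suppose $\cal C$ has $r$ vertices and consists of $j$ arcs of the fermionic loop, with $j=0$ for the whole loop. It has $2r-j$ lines, of which $r-1$ belong to the tree. Its exponent in (\ref{power}) is therefore $2-j-m_{\cal C}$. Every vertex contains a point of each type. Hence $m_{\cal C}\ge1$ if $j=1$, and $m_{\cal C}\ge2$ if $j=0$. No exponent is positive. The sum over scales costs $(C\log(\Lambda/\eta))^{2n}$, and Theorem 2 follows from (\ref{exact}).

\section{The critical theory with a compact cut-off}

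We now prove Theorem 3. In a clean system, $\nu$ tends as $\eta\to0$ to the position of the Dirac point. We will show that its response to $\alpha$ could not depend on $g$ if the conductivity were universal. This is incompatible with (\ref{lip}) at large $g$.

We first need a bound uniform in $\eta$. By (D1), $f(g)-f(0)=4\pi\LL(1+X)$ with $X=\bJ^*\GG|_{g=0}\bJ\,(\bt-\E\bt)$. The symbol of $\bJ^*\GG|_{g=0}\bJ$ is bounded by $C/|k+\alpha|$, so $\|X\|_{3/2}\le Cg$. Since $X$ and $-X$ have the same law, (D1) and (D2) give
\[
2\LL(1+X)=\LL(1-X^2)\le\tfrac43\,\tau|X^2|^{3/4}\le Cg^{3/2}.
\]
Convexity in $\log g$ then implies $0\le gf'(g)\le Cg^{3/2}$. For $U=\rho a\rho$, (\ref{hol}) reads $4Q(U)=f''+f'/g$. Therefore
\be
\int_0^{g_1}dg\,Q(U)\le C\sqrt{g_1}.\label{susc}
\ee

Fix a smooth probability density $\varphi$ supported in $|\alpha|\le\delta$. From here on in this section, constants depend on $\delta$. Define
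\[
y(g)=\int_{|\alpha|\le\delta}d^2\alpha\,Q(W_-),\qquad
I(g)=\int d^2\alpha\,\nu\,\partial_\alpha\varphi=\int d^2\alpha\,\varphi\,Q(W_+,\rho^2).
\]
The last equality is (\ref{hol}) with $s=\alpha$. At $g=0$,
\[
Q(W_+,\rho^2)=\frac1\pi\int d^2k\,\frac{\eta^2\rho^2\,\overline{\partial_+d}}{(|d|^2+\eta^2)^2}.
\]
Since $d=k+\alpha$ near its only zero, $I(0)\to1$ as $\eta\to0$. By (\ref{hol}) we have $\partial_g\nu=2Q(U,W_-)$. The Schwarz inequality and (\ref{susc}) give
\be
|I(g)-I(0)|^2\le C\sqrt{g_1}\int_0^{g_1}y,\qquad g\le g_1.\label{I1}
\ee
On the other hand $Q(\rho^2)=\partial_{\bar\alpha}\partial_\alpha f$, so an integration by parts and (\ref{lip}) give $\int\varphi\,Q(\rho^2)\le C/g$. The Schwarz inequality and (\ref{anomaly}) then yield
\be
|I(g)|^2\le C_0\,\frac{1+y(g)}g.\label{I2}
\ee

Choose $g_1>16C_0$. Suppose that $\int_0^{g_1}y\to0$ along a sequence $\eta\to0$. By (\ref{I1}), eventually $|I|\ge1/2$ on $[0,g_1]$. Eventually there is also a point $g\in[g_1/2,g_1]$ with $y(g)\le1$. At that point (\ref{I2}) gives $1/4\le4C_0/g_1$, a contradiction. In view of (\ref{exact}), this proves Theorem 3.

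\section{The critical theory at weak disorder}

In this section the cut-off is of class (A), and we prove Theorem 4.

\subsection{The conductivity as a Hessian}

By (\ref{rhob}) we have $\partial_bV=W_-$, and so $\partial_bf=\nu$. Equations (\ref{anomaly}) and (\ref{hol}) become
\[
Q(W_-)=f_{b\bar b},\qquad Q(W_+)=1+f_{b\bar b},\qquad Q(W_+,W_-)=-f_{bb}.
\]
Suppose that $t$ also depends holomorphically on a parameter $s$, and that its law depends only on $u=\Re s$. We call such a family {\it circular}. With $U=\partial_sV$, (\ref{hol}) gives
\[
4Q(U)=f_{uu},\qquad 2Q(U,W_-)=-2Q(W_+,U)=\nu_u .
\]
Regard $b=b_1+ib_2$ as a real vector, and put $S=1+\nabla_b^2f$ and $M=\nabla_bf_u$. Consider the three operators $i\partial_2D=W_--W_+$, $i\partial_1D=i(W_-+W_+)$ and $2U$. Their Gram matrix with respect to $Q$ is
\be
\begin{pmatrix}S_{11}&S_{12}-i&M_1\\ S_{12}+i&S_{22}&M_2\\ M_1&M_2&f_{uu}\end{pmatrix}\ge0 .\label{gram}
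\ee
In particular $S$ is positive definite and, by (\ref{sq}),
\be
\pi^2\det\Sigma=\det S\ge1 .
\ee

\subsection{The clean system}

As $\eta\to0$ the diagonal entries of the symbol of $\bG$ tend to zero. The off-diagonal entries tend to $\Gamma$ and $\bar\Gamma$, where
\[
\Gamma(k)=\sum_{K\in2\pi\mathbb Z^2}\frac{\rho_b(k+K)^2}{k+K}.
\]
The function $k\Gamma(k)$ is smooth on $\BZ$. It has the form $Z(k,\bar k+b)$, with $Z$ holomorphic and $Z(0,0)=1$. Fix a small $\delta_0>0$, and let $|\alpha|,|b|\le\delta_0$. Then
\[
d(k)=k\,(1+\alpha\Gamma)=k+\alpha Z(k,\bar k+b)
\]
is $C^1$-close to $k$. It has a single zero $k_0$ in $\BZ$, with $|k_0|\le2|\alpha|$, and $|d(k)|\ge|k-k_0|/2$. We claim that
\be
f^0(\alpha,b)\equiv\frac2\pi\int_\BZ d^2k\,\log|1+\alpha\Gamma|\qquad\hbox{satisfies}\qquad\partial_bf^0=k_0 .\label{f0}
\ee
Indeed $\phi=\log[d/(k-k_0)]$ is single valued and bounded, with gradient $O(|k-k_0|^{-1})$. Since $\partial_bd=\partial_{\bar k}d$, Stokes' formula gives
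\[
\partial_bf^0=\frac1\pi\int_\BZ d^2k\,\partial_{\bar k}\phi=\frac1{2\pi i}\oint_{\partial\BZ}dk\,\big[\log(1+\alpha\Gamma)-\log(1-k_0/k)\big].
\]
The first term is periodic and contributes zero. The second contributes $k_0$.

\subsection{The determinant up to exponentially small terms}

\begin{lemma}
There is $c_1>0$ such that, for $g$ small and $\eta\le\eta_0(g)$,
\be
|f-f^0|\le e^{-c_1/g^2}\qquad\hbox{for all}\quad|\alpha|,|b|\le\delta_0 .
\ee
\end{lemma}

\noindent{\it Lower bound.} Monotonicity in $g$ gives
\[
f\ge f|_{g=0}=\frac1\pi\int_\BZ d^2k\,\log\big(|1+\alpha\bG_{12}|^2+|\alpha\bG_{11}|^2\big).
\]
Separate the term $K=0$ by writing $1+\alpha\bG_{12}=c_\eta+\alpha\rho_b^2\bar k/(|k|^2+\eta^2)$. Note also that $|\bG_{11}|\ge\eta|\rho_b|^2/(|k|^2+\eta^2)$. By the Schwarz inequality with the vector $(k,\eta)$, the argument of the logarithm is at least $|c_\eta k+\alpha\rho_b^2|^2/(|k|^2+\eta^2)$. The function $c_\eta k+\alpha\rho_b^2$ tends to $d$ in $C^1(\BZ)$, uniformly in $\alpha$ and $b$. Hence $f\ge f^0-o(1)$ uniformly as $\eta\to0$.

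\smallskip\noindent{\it Upper bound.} Take any convergent sequence of parameters with $\eta\to0$. The symbol of $\bG$ is bounded by $C/|k|$, so it converges in $L^{3/2}$. Thus $\bG\bt$ tends to ${\rm diag}(\Gamma t,\bar\Gamma t^*)$ in $L^1$. We factorize
\[
1+\Gamma t=(1+\alpha\Gamma)(1+T),\qquad T=g\,\Gamma_\alpha a,\qquad
|\Gamma_\alpha|=\Big|\frac\Gamma{1+\alpha\Gamma}\Big|\le\frac C{|k-k_0|},
\]
and treat the second block in the same way. By (D1), (D3) and compactness, it suffices to prove $\LL(1+T)\le e^{-c/g^2}$.

Multiplying $T$ by a phase does not change its law. Taking the product over the $n$-th roots of unity, we find
\be
n\,\LL(1+T)=\LL\big(1-(-T)^n\big)\le\tau\log(1+|T^n|).\label{roots}
\ee
Let $\Gamma'$ be the restriction of $\Gamma_\alpha$ to $|k-k_0|\ge\mu$, and put $T'=g\Gamma'a$. Then $T^n-T'^n$ is the sum of the $n$ operators $Y_j=T^j(T-T')T'^{\,n-1-j}$. The support projection of each $Y_j$ has trace at most $\mu^2$. For small $g$, H\"older's inequality gives $\tau|Y_j|^{1/n}\le1$. By Jensen's inequality,
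\be
\tau\log(1+|Y_j|)\le n\,\tau\log(1+|Y_j|^{1/n})\le n\mu^2\log(1+\mu^{-2}).\label{low}
\ee
We show below that
\be
\|T'^n\|_2^2\le\mu^{-3}(C_1ng^2)^n .\label{large}
\ee
Choose $n=\lfloor e^{-5}/C_1g^2\rfloor$ and $\mu=e^{-n}$. Then (\ref{roots})--(\ref{large}) and (D2) give $\LL(1+T)\le e^{-n}$ for small $g$, as required.

\smallskip\noindent{\it Proof of (\ref{large}).} We have $\|T'^n\|_2^2\le C\mu^{-2}g^{2n}\|a\Gamma'a\cdots\Gamma'a\|_2^2$. Only $a$ and $\bar a$ are contracted, so the squared norm is a sum over $n!$ graphs. After merging the contracted points, each graph has $n$ vertices and $2n-2$ lines. The lines form two oriented paths, which we distinguish by colour, and each path visits every vertex once. We bound $\hat v$ by $v_+$ and fix the two external momenta. On each line we use
\[
|\Gamma'(k)|\le C\int_0^Ldh\,e^h\,{\bf1}\big(|k-k_0|\le10\,e^{-h}\big),\qquad L=\log(10/\mu).
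\]
Order the lines so that $h_1<\dots<h_{2n-2}$, and insert them in this order. Call a line a tree line if it joins two different components, and a loop line otherwise. Let $\omega_i$ be the number of tree lines minus the number of loop lines among the first $i$. Then $\omega_0=\omega_{2n-2}=0$. Integrating over the momenta of the loop lines gives at most
\[
C^n\prod_{\rm tree}e^{h}\prod_{\rm loop}e^{-h}=C^n\exp\Big[-\sum_{i=1}^{2n-3}\omega_i(h_{i+1}-h_i)\Big].
\]
At any stage, a component consists of $j\ge1$ arcs of one colour and $j'\ge1$ arcs of the other, where an arc may be a single vertex. As in \S III, it contributes $j+j'-2$ to $\omega$. Thus $\omega_i\ge0$. Insert $1\le e^{L-h_{2n-2}}$ and integrate over the ordered scales. This gives at most
\[
C^ne^L\prod_{i=1}^{2n-2}(1+\omega_i)^{-1}.
\]

It remains to sum over graphs and orderings. Label the vertices, which overcounts by a factor $n!$. Fix the walk $(\omega_i)$, in at most $4^n$ ways.
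\begin{itemize}
\item A step from $\omega-1$ to $\omega$ is a tree line. It can be chosen in at most $2n^2$ ways and has weight $1/(1+\omega)$.
\item A step from $\omega$ to $\omega-1$ joins two distinct arcs of the same colour within one component. It can be chosen in at most $\sum[j(j-1)+j'(j'-1)]\le\omega(\omega+1)$ ways, the sum being over components. It has weight $1/\omega$.
\end{itemize}
Each step up to the level $\omega$ is matched by a step down from $\omega$, and the pair contributes at most $2n^2$. The total is at most $C^ne^L4^n(2n^2)^n/n!\le e^L(Cn)^n$. This proves (\ref{large}) and Lemma 1.

\subsection{A change of variables and the upper bound}

Set $\delta_1=\delta_0/10$ and $e_g=2e^{-c_1/g^2}$. Decreasing $c_1$, we may assume $c_1<1/v_-$. We take $c=c_1/2$ in Theorem 4. This subsection uses only (\ref{gram}) and the bound $|f-f^0|\le e_g$, so it also applies to the deformed disorder of the next subsection.

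Let $|\alpha|\le\delta\le\delta_1$. The function $f+|b|^2/2$ is convex in $b$, and $f^0$ is smooth. Therefore $|\nabla_b(f-f^0)|\le C\sqrt{e_g}$ for $|b|\le9\delta_1$. Consider the map
\[
b\mapsto w=b+\tfrac12\nabla_bf .
\]
It is the gradient of a strictly convex function and has Jacobian matrix $(1+S)/2$, so it is a diffeomorphism onto its image. By (\ref{f0}) it moves points by at most $2|\alpha|+C\sqrt{e_g}$. For small $g$ it follows that:
\begin{itemize}
\item the image contains the disc $|w|\le5\delta$;
\item $|b|\le\delta$ implies $|w|\le4\delta$;
\item $|\alpha|,|w|\le\delta/4$ implies $|b|\le\delta$.
\end{itemize}
For $|w|\le5\delta$ define
\be
\Theta(w)=\min_{|b|\le\delta_0}\big[f(b)+|b-w|^2\big].
\ee
The minimum is attained at the point $b$ which is mapped to $w$. This is Lewy's transformation of the Monge-Amp\`ere equation into the Laplace equation \cite{Le}. From $\nabla_w\Theta=2(w-b)$ we get $\nabla_w^2\Theta=2-4(1+S)^{-1}$, that is
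\be
\Delta_w\Theta=4\,\frac{\det S-1}{\det(1+S)},\qquad\Delta_w\Theta\;d^2w=(\pi^2\det\Sigma-1)\,d^2b .\label{lewy}
\ee

Let $\Theta^0$ be defined in the same way from $f^0$. Then $|\Theta-\Theta^0|\le e_g$. For $f^0$ the change of variables is $w=b+\bar k_0$. Hence $\partial_w\Theta^0=k_0=\kappa(\alpha,w)$, where $\kappa$ is the small solution of
\[
\kappa+\alpha Z(\kappa,w)=0 .
\]
The function $\kappa$ is holomorphic in both variables, and $\partial_\alpha\kappa(0,0)=-1$. Writing $\alpha_1=\Re\alpha$, we have for $\delta_0$ small
\be
\Delta_w\Theta^0=0,\qquad\partial_{\alpha_1}\partial_{w_1}\Theta^0=2\,\Re\partial_\alpha\kappa\le-\tfrac32 .\label{clean}
\ee
Take a smooth $\varphi\ge0$, equal to $1$ on $|w|\le4\delta$ and supported in $|w|\le5\delta$. By (\ref{lewy}) and (\ref{clean}),
\[
\int_{|b|\le\delta}d^2b\,(\pi^2\det\Sigma-1)\le\int d^2w\,(\Theta-\Theta^0)\,\Delta\varphi\le Ce_g .
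\]
For small $g$ this proves the upper bound of Theorem 4, in fact for each $\alpha$ separately.

For a circular family we also have $\Theta_u=f_u$ and $\Theta_{\alpha_1}=f_{\alpha_1}$, both evaluated at the minimizer. Differentiating once more,
\[
\nabla_w\Theta_u=2(1+S)^{-1}M,\qquad\Theta_{uu}=f_{uu}-M\cdot(1+S)^{-1}M\ge0 .
\]
The sign follows from the real part of (\ref{gram}). In a basis where $S={\rm diag}(s_1,s_2)$, the determinant of (\ref{gram}) gives $(s_1s_2-1)f_{uu}\ge s_2M_1^2+s_1M_2^2$. Therefore
\[
(s_1s_2-1)\,\Theta_{uu}\ge\frac{1+s_2}{1+s_1}M_1^2+\frac{1+s_1}{1+s_2}M_2^2 .
\]
Multiplying by $4/\det(1+S)$, we arrive at
\be
|\nabla_w\Theta_u|^2\le\Theta_{uu}\,\Delta_w\Theta .\label{key}
\ee

\subsection{Resonances and the lower bound}

By (\ref{clean}), the derivative of $\Theta^0$ with respect to $\alpha_1$ varies with $w$. If a shift of $\alpha_1$ were a circular family, (\ref{key}) would force $\Delta_w\Theta$ to be positive. It is not circular. However, (\ref{rank}) allows us to imitate it by a circular family which acts on an exponentially small fraction of the sites.

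Let $\psi(\lambda)$ be the real part of (\ref{cauchy}). It satisfies
\[
|\psi|\le\min(1/\gamma,1/|\lambda|),\qquad|\nabla\psi|\le C/\gamma^2 .
\]
Let $\theta\in(0,1)$ be a constant depending on $\delta$, to be chosen below. Put
\be
r=\theta\gamma^2,\qquad u_0=\theta\gamma,\qquad\epsilon=\frac{r^2}\gamma\exp\Big[-\frac{(1+1/\theta)^2}{\gamma^2}\Big].
\ee
We generate the variables $\xi_x$ independently, as follows. A site receives a mark $\zeta\in\mathbb C$ with sub-probability density
\[
\frac{\epsilon\,|\psi(\zeta)|}{\pi r^2}\,{\bf1}(|\zeta|\le1/\theta).
\]
At a marked site we set
\be
\xi=\zeta+r\,e^{i\vartheta}e^{\pm s},\qquad\pm={\rm sign}\,\psi(\zeta),
\ee
with $\vartheta$ uniform. Let $q_u$ be the resulting contribution to the density of $\xi$. For $0\le u\le u_0$ and small $g$, it is supported in $|\xi|\le1+1/\theta$ and bounded by $2\epsilon/\pi r^2\gamma$. On its support, $q_0\le\epsilon/\pi r^2\gamma\le p$. With the remaining probability the site is unmarked, and $\xi$ is drawn from the sub-probability density $p-q_0$, independently of $s$. This defines a circular family. At $u=0$ it is {\it exactly} the original Gaussian disorder.

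The mean over $\vartheta$ of $(\xi-\zeta)/(\xi-\lambda)$ is $1$ if $\lambda$ lies inside the circle and $0$ if it lies outside. Hence (\ref{df}) and (\ref{rank}) give
\be
f_u=8\pi\epsilon\;\E\!\int\Pi(d\lambda)\,\psi_u(\lambda),\qquad
\psi_u(\lambda)=\int_{|\zeta|\le1/\theta}\frac{d^2\zeta}{\pi r^2}\,\psi(\zeta)\,{\bf1}\big(|\lambda-\zeta|<re^{\pm u}\big).
\ee
For $0\le u\le u_0$ we have
\[
\sup|\psi_u-\psi|\le C\Big(\frac u\gamma+\frac r{\gamma^2}+\theta\Big)\le C\theta .
\]
The three terms come from the change of radius, the average over a disc, and the truncation in $\zeta$. In the same way,
\[
f_{\alpha_1}=8\pi\,\E\!\int\Pi(d\lambda)\Big[\psi(\lambda)+\Re\int d^2\xi\,\frac{q_u(\xi)-q_0(\xi)}{\xi-\lambda}\Big].
\]
The last integral is exponentially small in $1/g^2$, uniformly in $\lambda$. Since $\Pi$ is a probability measure, we conclude that for small $g$
\be
|f_u-\epsilon f_{\alpha_1}|\le C\theta\epsilon,\qquad0\le u\le u_0 ,\label{imitate}
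\ee
with an absolute constant $C$. No information on $\Pi$ has been used. Also $|f_u|\le C\epsilon/\gamma$, so $f$ changes by at most $C\epsilon$ on $[0,u_0]$. By Lemma 1, $|f-f^0|\le e_g$ on this interval. The previous subsection therefore applies, and (\ref{imitate}) holds for $\Theta$ as well.

Let $\varphi(\alpha,w)$ be a fixed smooth probability density, rescaled so that its support lies in $|\alpha|\le\delta'/4$, $|w|\le\delta/4$. Let $\tilde\varphi$ be any of $\varphi$, $\partial_{w_1}\varphi$, $\Delta_w\varphi$. Using (\ref{imitate}) and integrating by parts in $\alpha_1$, we get
\be
\Big|\int\tilde\varphi\,\Theta_u-\epsilon\int\tilde\varphi\,\Theta^0_{\alpha_1}\Big|
\le\frac{C\epsilon}{\delta^2}\Big(\theta+\frac{e_g}{\delta'}\Big)\le\frac\epsilon2 .\label{test}
\ee
For the last step we choose $\theta$ to be a small multiple of $\delta^2$, and then $g$ small; recall that $\delta'\ge e^{-c_1/2g^2}$. Define
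\[
K(u)=\int\varphi\,\Theta_u,\qquad y(u)=\int\varphi\,\Delta_w\Theta .
\]
The function $\Theta^0$ does not depend on $u$. The three cases of (\ref{test}), together with (\ref{clean}), therefore give
\[
K(u_0)-K(0)\le\epsilon,\qquad\Big|\int\varphi\,\partial_{w_1}\Theta_u\Big|\ge\epsilon,\qquad|y'(u)|\le\epsilon .
\]
By (\ref{key}) and the Schwarz inequality, the second bound implies $K'(u)\,y(u)\ge\epsilon^2$. Using the other two,
\be
\epsilon\ge\int_0^{u_0}du\,\frac{\epsilon^2}{y(0)+\epsilon u}=\epsilon\log\Big(1+\frac{\epsilon u_0}{y(0)}\Big).
\ee
Hence $y(0)\ge\epsilon u_0/2$. This is a statement about the undeformed Gaussian model. Finally, $\varphi\le C(\delta\delta')^{-2}$, and its support corresponds to points with $|b|\le\delta$. By (\ref{lewy}),
\[
\big\langle\pi^2\det\Sigma-1\big\rangle\ge C^{-1}\epsilon u_0\ge e^{-C/g^2}
\]
for all $\eta\le\eta_0(g)$. This completes the proof of Theorem 4.

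\section{Conclusions}

At finite cut-off the anomaly fixes only the difference $Q(W_+)-Q(W_-)$ of the two chiral contributions, while the conductivity is their sum. The excess $Q(W_-)$ vanishes in the dc limit at each order of perturbation theory, but not as a function of the disorder strength. The loss of universality anticipated in \cite{M} therefore does occur, although no finite order of the expansion in $g$ detects it. The quantization of the conductivity, in the averaged sense of Theorem 4, is accurate up to a non-zero term of order $e^{-{\rm const}/g^2}$.

Some questions remain open. The dc lower bounds are proved for parameter averages, not at each parameter value. The weak disorder bounds require an analytic cut-off and lattice disorder; for compact cut-offs, Theorem 3 does not say at which $g$ the correction sets in. The constants $c$ and $C$ in Theorem 4 do not match. Finally, we have not studied the density of states. In the sigma model description, the strength of the vector disorder flows whenever the conductivity differs from its universal value \cite{XCF}. This suggests, without proving it, that the power law for the density of states is also modified at extremely low energy.

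\begin{thebibliography}{99}

\bibitem{LFSG} A. W. W. Ludwig, M. P. A. Fisher, R. Shankar and G. Grinstein, Phys. Rev. B {\bf 50}, 7526 (1994).

\bibitem{OGM} P. M. Ostrovsky, I. V. Gornyi and A. D. Mirlin, Phys. Rev. B {\bf 74}, 235443 (2006); arXiv:cond-mat/0609617.

\bibitem{SOGM} A. Schuessler, P. M. Ostrovsky, I. V. Gornyi and A. D. Mirlin, Phys. Rev. B {\bf 79}, 075405 (2009).

\bibitem{M} V. Mastropietro, {\it Universality, exponents and anomaly cancellation in disordered Dirac fermions}, arXiv:1306.4023 (2013).

\bibitem{XCF} H.-Y. Xie, Y.-Z. Chou and M. S. Foster, Phys. Rev. B {\bf 91}, 024203 (2015); arXiv:1405.7730.

\bibitem{KF} J. F. Karcher and M. S. Foster, Ann. Phys. {\bf 435}, 168439 (2021); arXiv:2101.08799.

\bibitem{NHS} R. Nandkishore, D. A. Huse and S. L. Sondhi, Phys. Rev. B {\bf 89}, 245110 (2014).

\bibitem{TOG} M. Titov, P. M. Ostrovsky, I. V. Gornyi, A. Schuessler and A. D. Mirlin, Phys. Rev. Lett. {\bf 104}, 076802 (2010).

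\bibitem{Roy} R. Roy, Phys. Rev. B {\bf 90}, 165139 (2014).

\bibitem{LVP} P. J. Ledwith, A. Vishwanath and D. E. Parker, Phys. Rev. B {\bf 108}, 205144 (2023).

\bibitem{HN} N. Hatano and D. R. Nelson, Phys. Rev. Lett. {\bf 77}, 570 (1996).

\bibitem{ABK} A. Altland, D. Bagrets and A. Kamenev, Phys. Rev. B {\bf 91}, 085429 (2015).

\bibitem{PR} M. Passare and H. Rullg{\aa}rd, Duke Math. J. {\bf 121}, 481 (2004).

\bibitem{CR} C. de Calan and V. Rivasseau, Commun. Math. Phys. {\bf 82}, 69 (1981).

\bibitem{W} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).

\bibitem{FuK} B. Fuglede and R. V. Kadison, Ann. of Math. {\bf 55}, 520 (1952).

\bibitem{FK} T. Fack and H. Kosaki, Pacific J. Math. {\bf 123}, 269 (1986).

\bibitem{HS} U. Haagerup and H. Schultz, Math. Scand. {\bf 100}, 209 (2007).

\bibitem{Le} H. Lewy, Trans. Amer. Math. Soc. {\bf 41}, 365 (1937).

\end{thebibliography}

\end{document}
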